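\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algpseudocode}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\TT}{\textsc{TwoTrees}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A two-tree pivoting algorithm solves mean payoff games in cubic time on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allamigeon, Benchimol and Gaubert proved that a random mean payoff game, with $m$ nodes for one player and $n$ for the other, can be solved in polynomial expected time if the graph is complete bipartite, the payments are generic, and the distribution is invariant under reversal of the arcs at any node. Their bound is $O(n^6)$ when $m=n$. We lower it to $O(\min(m,n)^3)$. We also treat arbitrary bipartite graphs and arbitrary payments. With $N$ nodes and $e$ edges, we find the winner and a winning strategy at every node of nonzero value in expected time $O(N+\min(m,n)\,e\log(N^2/e))$. This bound still holds when the edges are oriented by a coin of any bias. The algorithm pivots over spanning forests with two trees. Its analysis rests on a path reversal, which charges every pivot to an event that can occur only once per node.
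\end{abstract}

\maketitle

\section{Introduction}

A \emph{mean payoff game} is played by Max and Min on a bipartite digraph with \emph{squares} $i\in[m]$ and \emph{circles} $j\in[n]$. Here $[k]:=\{1,\dots,k\}$, and the two sets of nodes are regarded as disjoint. The game is given by two $m\times n$ matrices $A,B$ with entries in $\R\cup\{-\infty\}$, the entry $-\infty$ marking a missing arc. From a square $i$, Max moves a token along an arc $(i,j)$ and earns $A_{ij}$. From a circle $j$, Min moves it along an arc $(j,i)$, and Max earns $-B_{ij}$. The payoff of an infinite play is the lower limit of Max's average earnings per round of two moves. We allow nodes without outgoing arcs: the payoff is $-\infty$ if Max is stuck, and $+\infty$ if Min is stuck.

By a theorem of Ehrenfeucht and Mycielski~\cite{EM79}, every initial node $v$ has a value $\chi_v$, which both players can secure with positional strategies. The node is \emph{winning} for Max if $\chi_v\geq 0$. Finding the winning nodes amounts to solving linear inequalities over the tropical semiring~\cite{AGG12}. Whether this can be done in polynomial time was asked in~\cite{GKK88}, and was answered positively only in 2026. The known exponents are very large. Building on a price search of OpenAI and on work of Hajiaghayi and Mittal, Comin~\cite{Com26} computes the values of a game with $N$ nodes and integer payments in $O(N^{58.70})$ arithmetic operations; see also~\cite{LXF26}.

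A much smaller exponent is known on average. To \emph{flip} the square $i$ is to exchange the $i$th rows of $A$ and $B$, and to flip the circle $j$ is to exchange their $j$th columns. A random game is \emph{flip invariant} if no flip changes its distribution. For instance, an adversary may choose any game, after which every node is flipped with probability $1/2$. Allamigeon, Benchimol and Gaubert~\cite{ABG14} considered flip invariant games whose entries are all finite and generic. By tropicalizing the shadow-vertex simplex algorithm, they decide whether a given node is winning in expected time
\begin{equation}\label{eq:abg}
O\bigl(mn(m+n^2)\min(m,n)^2\bigr)\ ,
\end{equation}
see the proof of Theorem~13 in the arXiv version of~\cite{ABG14}. This is $O(n^6)$ when $m=n$. To our knowledge, it has remained the best bound for this model.

\subsection*{Contributions.}
Under the hypotheses of~\cite{ABG14}, we replace~\eqref{eq:abg} by $O(\min(m,n)^3)$ (Theorem~\ref{th:complete}). Thus the whole game is solved, on average, within the time bound of the Hungarian method for a single tropical determinant.

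We also remove the hypotheses of completeness and genericity (Theorem~\ref{th:main}). On any bipartite graph with $N$ nodes and $e$ edges, we partition the nodes into a set where $\chi\geq0$ and a set where $\chi\leq 0$, and we find strategies proving these inequalities, in expected time
\[
O\bigl(N+\min(m,n)\,e\log(N^2/e)\bigr)\ .
\]
This identifies the winner at every node of nonzero value, hence at every node of a generic game. The bound is $O(N^3)$ in all cases, and $O(N^2\log N)$ for bounded degrees. It requires less than flip invariance. For example, it holds when the edges of an arbitrary weighted graph are oriented independently by a coin of any bias.

The algorithm (Section~\ref{sec:algorithm}) maintains two rooted trees, one for each player, and each pivot transfers a subtree from one to the other. The main step of the analysis (Section~\ref{sec:average}) shows that any given node is transferred only $O(\min(m,n))$ times on average. During a pivot, the two roots are joined by a path. Reversing an initial segment of this path gives an equally likely pivot in which a node gives up its initial parent, and this happens at most once per node.

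Section~\ref{sec:limits} shows that our analysis of the algorithm is tight up to a constant factor on complete games. It also shows that the same bound for flips of squares only, or for the exact decision at all nodes of degenerate games, would give a nearly cubic algorithm in the worst case.

\subsection*{Related work.}
Averaging over sign changes comes from the analysis of the simplex method~\cite{AM85,Tod86,AKS87}. The bound~\eqref{eq:abg} is derived from the quadratic bound on the number of pivots in~\cite{AKS87}. Our proof does not use these results. Our number of pivots is also quadratic, and the gain lies in their amortized cost.

The ingredients of the algorithm are classical. It is a parametric complementary pivoting method in the manner of Lemke~\cite{Lem65}; see~\cite{FJS10} for such methods in discounted games, and~\cite{AGM23} for tropical complementarity problems. It shifts a potential on a set of nodes as in~\cite{GKK88}, and exchanges tree edges as in~\cite{KO81}. The closest algorithms that we know are those of Kozachinskiy~\cite{Koz21}, which moves in a polyhedron of potentials, and of Loho~\cite{Loh20}, which pivots over trees in a triangulation of a product of simplices. Our contribution is the probabilistic analysis.

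Polynomial smoothed bounds were obtained by Loff and Skomra for ergodic graphs~\cite{LS24}, and are now known for all graphs~\cite{LS26,ACL26}. They concern payments perturbed by independent noise, and depend on the size of the noise. In the present model the weights are arbitrary, and only the directions of the arcs need be random.

\section{Preliminaries}

We denote by $V$ the set of nodes, and we set $N:=m+n$ and $r:=\min(m,n)$. In an edge $ij$, the letter $i$ always denotes the square and $j$ the circle. Logarithms are in base two. Running times count additions, subtractions, comparisons and operations on indices.

\subsection{Skeletons, orientations and certificates}

Let $M_{ij}:=\max(A_{ij},B_{ij})$. The \emph{skeleton} of the game is the undirected graph on $V$ with edge set $E:=\{ij: M_{ij}>-\infty\}$ and weights $M_{ij}$. We write $e:=|E|$, and we suppose $e\geq1$.

The edge $ij$ is \emph{owned} by $i$ if $A_{ij}>B_{ij}$, and by $j$ if $B_{ij}>A_{ij}$. If $A_{ij}=B_{ij}$, its owner is chosen once and for all by an independent fair coin. This is the only use of randomness in our algorithms. A choice of an owner for each edge of a graph is called an \emph{orientation}.

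The game is \emph{non-degenerate} if $A_{ij}\neq B_{ij}$ for all $ij\in E$, and no square submatrix of $M$ has a finite maximal assignment weight attained by two permutations. For finite $A$ and $B$, this is the genericity hypothesis of~\cite{ABG14}. We use it as follows.

\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle of the skeleton. Suppose that numbers $p_v$ satisfy $p_i-p_j\geq M_{ij}$ for all edges between nodes of $C$, with equality on the edges of $C$. Then the game is degenerate.
\end{lemma}

\begin{proof}
Every assignment between the squares and the circles of $C$ has weight at most $\sum_i p_i-\sum_j p_j$. Both perfect matchings contained in $C$ attain this bound.
\end{proof}

A \emph{certificate} is a partition $V=V^+\uplus V^-$, together with a positional strategy of Max securing a payoff $\geq0$ from every node of $V^+$, and a positional strategy of Min securing a payoff $\leq 0$ from every node of $V^-$.

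\begin{lemma}\label{lem:certificate}
Let $V=V^+\uplus V^-$ and $d\in\R^V$ satisfy the following conditions:
\begin{enumerate}[(a)]
\item no edge joins a square of $V^-$ to a circle of $V^+$;
\item $d_i-d_j\geq M_{ij}$ for every edge whose ends lie in the same part;
\item every square of $V^+$, and every circle of $V^-$, owns an edge inside its part for which equality holds in~(b).
\end{enumerate}
Then the strategies which follow the edges in~(c) form a certificate. If the game is non-degenerate, they secure a positive payoff on $V^+$ and a negative payoff on $V^-$, respectively.
\end{lemma}

\begin{proof}
Let Max follow his strategy from a node of $V^+$. By (a) and (c), the play stays in $V^+$ and Max is never stuck. A move $(i,j)$ of Max earns him $A_{ij}=M_{ij}=d_i-d_j$. A move $(j,i)$ of Min earns him $-B_{ij}\geq -M_{ij}\geq d_j-d_i$. These terms telescope, so every cycle compatible with the strategy has nonnegative total earnings, and the payoff is nonnegative.

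If such a simple cycle has total earnings zero, then all these inequalities are equalities along it. For a cycle of length two, this gives $A_{ij}=B_{ij}$. For a longer one, Lemma~\ref{lem:cycle} applies. Hence, in a non-degenerate game, all these simple cycles have positive earnings, and the payoff is bounded below by a positive constant. The argument on $V^-$ is symmetric.
\end{proof}

\subsection{Feasible potentials}\label{subsec:potentials}

We add to the skeleton two \emph{terminals}: a square $\top$, joined to every circle of $V$, and a circle $\bot$, joined to every square of $V$. Each new edge is owned by its end in $V$. The \emph{terminal weights} $M_{\top j}$ and $M_{i\bot}$ may be any real numbers depending only on the skeleton. They are zero unless stated otherwise. We call the resulting bipartite graph the \emph{extended skeleton}.

A \emph{potential} is a real vector $p$ indexed by its nodes, such that $p_\top=0$. The number $-p_\bot$ is the \emph{parameter} of $p$. The \emph{slack} of an edge $ij$ of the extended skeleton is $p_i-p_j-M_{ij}$, and the edge is \emph{tight} if its slack is zero. The potential is \emph{feasible} if all slacks are nonnegative. None of these notions involves the orientation.

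\begin{assumption}\label{ass:acyclic}
The tight edges of every feasible potential form a forest.
\end{assumption}

This assumption can always be enforced, by a perturbation which ignores the orientation.

\begin{lemma}\label{lem:perturbation}
Add $\eps\,\xi_f$ to the weight of each edge $f$ of the extended skeleton. Assumption~\ref{ass:acyclic} holds for all small enough $\eps>0$ in each of the following cases:
\begin{enumerate}[(i)]
\item the $\xi_f$ are the numbers $1,2,4,8,\dots$, in a fixed order;
\item the game is non-degenerate, $\xi$ vanishes on $E$, $\xi_{\top j}=j$ and $\xi_{i\bot}=ni$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a cycle of tight edges, the alternating sum of the weights is zero. For small $\eps>0$, this forces the alternating sum of the $\xi_f$ to be zero, which is impossible in case~(i). In case~(ii), consider a cycle through a terminal. The latter sum is of the form $j-j'$, or $n(i-i')$, or $(j-j')+n(i-i')$, where $0<|j-j'|<n$ and $i\neq i'$. It is therefore nonzero. Tight cycles avoiding the terminals are excluded by Lemma~\ref{lem:cycle}.
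\end{proof}

\begin{remark}\label{rem:symbolic}
The algorithm only compares signed sums of at most $N+1$ weights. We store $a+\eps b$ as the pair $(a,b)$, and compare pairs lexicographically. There are finitely many such sums, so this simulates every $\eps$ below a positive threshold which does not depend on the orientation. The integers $b$ have $O(N+e)$ bits in case~(i), and $O(\log N)$ bits in case~(ii).
\end{remark}

From now on, the algorithm is run and analyzed with perturbed weights, still denoted by $M$, for which Assumption~\ref{ass:acyclic} holds.

\section{The two-tree algorithm}\label{sec:algorithm}

\subsection{Pivoting over forests}

The algorithm maintains a spanning forest $F$ of the extended skeleton with two trees, rooted at $\top$ and $\bot$. Every $v\in V$ owns the edge joining it to its parent $\pi(v)$. Nodes in the tree of $\top$ are \emph{high}, and the others are \emph{low}.

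Let $d$ be the unique vector such that $d_\top=d_\bot=0$ and $d_i-d_j=M_{ij}$ for all $ij\in F$. The unique potential with parameter $t$ for which the edges of $F$ are tight is given by
\[
p^F_v(t):=\begin{cases} d_v & \text{if $v$ is high,}\\ d_v-t & \text{if $v$ is low.}\end{cases}
\]
When $t$ increases, the slack of $ij$ decreases if, and only if, $i$ is low and $j$ is high. Such an edge is called \emph{closing}. It becomes tight when $t$ reaches its \emph{key} $d_i-d_j-M_{ij}$. Since $\top$ is a high square and $\bot$ is a low circle, an edge incident to a terminal is never closing.

\begin{figure}[ht]
\begin{small}
\begin{algorithmic}[1]
\Procedure{TwoTrees}{$A,B$}
\State $\pi(i)\gets\bot$ for every square $i\in V$, and $\pi(j)\gets\top$ for every circle $j\in V$
\While{there is a closing edge}
\State choose a closing edge of least key; let $v$ be its owner and $w$ its other end
\State $\pi(v)\gets w$
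\EndWhile
\State \Return the set $V^+$ of high nodes of $V$, the set $V^-$ of low nodes of $V$, and $\pi$
\EndProcedure
\end{algorithmic}
\end{small}
\caption{The two-tree algorithm}\label{fig:algorithm}
\end{figure}

The algorithm is given in Figure~\ref{fig:algorithm}. An iteration of the loop is a \emph{pivot}, and $v$ is its \emph{active node}. As $v$ and $w$ lie in different trees, the pivot produces another forest of the required form. The nodes which change trees are those of the subtree of $v$, and we say that they \emph{move}. They move up, from low to high, if $v$ is a square, and down if $v$ is a circle.

Let $F_k$ be the forest after $k$ pivots, and $t_k$ the key of the edge chosen in the $k$th pivot. We set $t_0:=-\infty$, and $t_{K+1}:=+\infty$ if the algorithm stops after $K$ pivots.

\begin{proposition}\label{prop:run}
The sequence $(t_k)$ is strictly increasing, and $p^{F_k}(t)$ is feasible for every real $t\in[t_k,t_{k+1}]$. The algorithm terminates and returns a certificate for the unperturbed game. If this game is non-degenerate, then $\chi>0$ on $V^+$ and $\chi<0$ on $V^-$.
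\end{proposition}

\begin{proof}
For $F_0$, the terminal edges are tight and all other edges are closing. So $p^{F_0}(t)$ is feasible for $t\leq t_1$.

Suppose that $p:=p^{F_{k-1}}(t_k)$ is feasible. Its tight edges include the spanning tree $F_{k-1}+vw$, where $vw$ is the edge chosen in the $k$th pivot. By Assumption~\ref{ass:acyclic}, there are no others. The forest $F_k$ is contained in this tree, so $p^{F_k}(t_k)=p$. The only tight edge outside $F_k$ joins $v$ to its former parent. It is not closing for $F_k$, because $v$ is now a high square or a low circle. Hence every closing edge of $F_k$ has positive slack at $t_k$, and $t_{k+1}>t_k$. Only closing edges have decreasing slacks, so feasibility persists up to $t_{k+1}$.

Since $F_k$ determines $t_{k+1}$, no forest is repeated, and the algorithm terminates. Consider the final forest. Condition~(a) of Lemma~\ref{lem:certificate} is the stopping rule, and~(b) follows from feasibility. The parent of a high square of $V$ is a high circle, and the parent of a low circle of $V$ is a low square. Neither is a terminal, which gives~(c). The final forest is the same for all small $\eps$, so (b) and (c) remain true in the limit $\eps\to0$. We conclude by Lemma~\ref{lem:certificate}.
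\end{proof}

A feasible potential is \emph{complementary} if every node of $V$ owns a tight edge. Proposition~\ref{prop:run} provides a complementary potential for each value of the parameter. The next lemma shows that there are no others.

\begin{lemma}\label{lem:unique}
Two complementary potentials with the same parameter are equal.
\end{lemma}

\begin{proof}
Let $p\neq q$ be two such potentials. We may suppose that $\delta:=\max_v(p_v-q_v)$ is positive. The set $Z$ on which this maximum is attained contains no terminal.

If $i\in Z$ is a square, choose an edge $ij$ owned by $i$ and tight for $p$. Then $p_i-p_j=M_{ij}\leq q_i-q_j$, so that $j\in Z$. If $j\in Z$ is a circle, choose an edge $ij$ owned by $j$ and tight for $q$. Then $p_i-p_j\geq M_{ij}=q_i-q_j$. By the maximality of $\delta$, equality holds and $i\in Z$.

Thus every node of $Z$ owns an edge inside $Z$ which is tight for $p$. These $|Z|$ edges are distinct, so they contain a cycle. This contradicts Assumption~\ref{ass:acyclic}.
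\end{proof}

\subsection{The cost of a pivot}

To find the closing edge of least key, we use a sparse version of Eppstein's quadtree for dynamic closest pairs~\cite{Epp00}. Let $\delta_u$ be the degree of $u\in V$ in the skeleton.

\begin{lemma}\label{lem:cost}
After a preprocessing in time $O(N+e\log N)$, each pivot can be performed in time
\[
O\Bigl(\sum_{u\text{ moves}}\delta_u\log(2N/\delta_u)\Bigr)\ .
\]
Alternatively, after a preprocessing in time $O(N^2)$, each pivot takes time $O(N)$ per moving node.
\end{lemma}

\begin{proof}
We keep a doubly linked list of the children of each node. The moving nodes can then be listed, and their entries of $d$ recomputed, in constant time per node. Every moving node has $\delta_u\geq1$.

Let $h:=\lceil\log N\rceil$, and view the edges as positions in a $2^h\times2^h$ array. For $0\leq a\leq h$, a \emph{cell of level $a$} is a block of the partition of this array into $2^a\times2^a$ blocks which contains an edge. Each cell stores a closing edge of least key among those it contains, if any, together with the key. For $a>0$, this is computed in constant time from at most four cells of level $a-1$. The cell of level $h$ provides the next pivot. The cells, and for each node $u$ the list by increasing level of the cells containing an edge incident to $u$, can be built in time $O(N+e\log N)$.

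A pivot changes the status or the key of an edge only if one of its ends moves. After updating $d$, it therefore suffices to recompute the cells in the list of each moving node $u$. At level $a$ there are at most $\min(\delta_u,2^{h-a})$ of them. The sum over $a$ is $O(\delta_u\log(2N/\delta_u))$.

For the second claim, we store all $O(N^2)$ blocks in arrays. A row or a column meets $\sum_a 2^{h-a}=O(N)$ of them.
\end{proof}

\section{Expected complexity of mean payoff games}\label{sec:average}

\subsection{Critical trees}

We first describe the set of pivots without referring to the order in which they occur. A \emph{critical tree} is a spanning tree of the extended skeleton whose edges are tight for some feasible potential. The set of critical trees depends on the weights, but not on the orientation.

The \emph{spine} of a critical tree $T$ is its path $\bot,v_1,v_2,\dots,v_{2\ell},\top$ between the terminals. We write $\ell(T):=\ell$. The \emph{inner nodes} $v_1,\dots,v_{2\ell}$ are alternately squares and circles, and we call the square $v_1$ the \emph{origin} of $T$. The \emph{branch} of an inner node $v$ is the component of $v$ in the forest obtained from $T$ by deleting the edges of the spine. Distinct inner nodes have disjoint branches.

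For an inner node $v$, let $\Ocal(T,v)$ be the following orientation of $T$. An edge outside the spine is owned by its end farther from the spine. An edge of the spine is owned by its end closer to $v$. If edges are drawn as arrows leaving their owners, the spine reads
\[
\bot\longleftarrow v_1\longleftarrow\cdots\longleftarrow v\longrightarrow\cdots\longrightarrow v_{2\ell}\longrightarrow\top\ .
\]
In $\Ocal(T,v)$, the node $v$ owns two edges, every other node of $V$ owns one, and the terminals own none. In particular, the terminal edges have their prescribed owners. We say that the pair $(T,v)$ is \emph{realized} if the orientation of the game agrees with $\Ocal(T,v)$ on the forest $T\cap E$.

\begin{lemma}\label{lem:bijection}
Associate with each pivot the pair $(T,v)$, where $T$ is the current forest together with the chosen edge, and $v$ is the active node. This is a bijection between the pivots and the realized pairs. The nodes which move in the pivot $(T,v)$ are those of the branch of $v$.
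\end{lemma}

\begin{proof}
Consider the $k$th pivot, with chosen edge $vw$. The tree $T=F_{k-1}+vw$ is critical by Proposition~\ref{prop:run}. Its spine consists of $vw$ and of the paths of $F_{k-1}$ from $v$ and from $w$ to their roots. Every node owns the edge to its parent, and $v$ owns $vw$. Hence $(T,v)$ is realized, and the branch of $v$ is its subtree in $F_{k-1}$. The tree $T$ determines its potential, whose parameter is $t_k$. So distinct pivots give distinct trees.

Conversely, let $(T,v)$ be realized. The potential $p$ for which $T$ is tight is complementary. Let $t$ be its parameter, and choose $k$ such that $t_k<t\leq t_{k+1}$. By Lemma~\ref{lem:unique}, $p=p^{F_k}(t)$. By Assumption~\ref{ass:acyclic}, $T$ is the whole set of tight edges of $p$. So $T=F_k+f$ for an edge $f$ joining the two trees of $F_k$. The slack of $f$ at $p^{F_k}(s)$ is an affine function of $s$ with slope $\pm1$. It is nonnegative on $(t_k,t]$ and vanishes at $t$, so its slope is $-1$. Thus $f$ is closing, with key $t$. It follows that $t=t_{k+1}$, and that $T$ is the tree of the $(k+1)$th pivot. The active node of this pivot is the only node owning two edges of $T$, namely $v$.
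\end{proof}

\subsection{Probabilistic analysis}

Our requirement on the distribution of the game is the following.

\begin{assumption}\label{ass:model}
Conditionally on the weighted skeleton, and for every forest $F\subset E$, any two orientations of $F$ in which the squares own the same number of edges are equally likely.
\end{assumption}

If all the orientations of each forest are equally likely, we say that the game is \emph{uniform on forests}.

\begin{lemma}\label{lem:flip}
A flip invariant game is uniform on forests.
\end{lemma}

\begin{proof}
A flip preserves the weighted skeleton. It changes the owner of every edge incident to the flipped node, except for the edges with $A_{ij}=B_{ij}$, whose owners are given by independent fair coins. Hence the conditional law of the orientation is invariant under reversal of all the edges incident to a node. Let $f$ be an edge of a forest $F$. Performing this reversal at all the nodes of the component of one end of $f$ in $F-f$ reverses $f$, and no other edge of $F$. So the law of the orientation of $F$ is invariant under reversal of any single edge.
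\end{proof}

\begin{example}
Fix any weighted bipartite graph and any $\theta\in[0,1]$. Independently, turn each edge into an arc of Max with probability $\theta$, and into an arc of Min otherwise. This game satisfies Assumption~\ref{ass:model}, although it is flip invariant only for $\theta=1/2$. The assumption also holds if Max receives a uniformly random set of edges of prescribed size.
\end{example}

For a square $i$, let $q_i$ be the probability that $i$ gives up its initial parent $\bot$ during the run. The origin of a pivot means the origin of its critical tree. The probabilities $q_i$, and the expectations in the next statement, are conditional on the weighted skeleton.

\begin{proposition}\label{prop:moves}
Under Assumption~\ref{ass:model}, the expected number of moves of any node is at most $2r+1$. If the game is uniform on forests, then in addition:
\begin{enumerate}[(i)]
\item for every node $u$ and every square $i$, the expected number of moves of $u$ in pivots of origin $i$ is at most $q_i$;
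\item the expected number of pivots is at most $r(r+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a critical tree. In $\Ocal(T,v)$, the squares own $m+1$ edges if $v$ is a square, and $m$ edges if $v$ is a circle. Among these, the edges outside $E$ are exactly the edges of $T$ incident to $\bot$. By Assumption~\ref{ass:model} applied to $T\cap E$, the probability that $(T,v)$ is realized takes one value $\alpha(T)$ for all inner squares $v$, and one value $\beta(T)$ for all inner circles $v$.

We evaluate $\alpha(T)$ at the origin of $T$. An active square is low before the pivot, so its former parent is its neighbor on the spine in the direction of $\bot$. Thus the pivots whose active node and origin both equal $i$ are those in which $i$ gives up the parent $\bot$. There is at most one such pivot, since terminal edges are never closing. By Lemma~\ref{lem:bijection},
\begin{equation}\label{eq:identity}
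\sum_{T\text{ of origin }i}\alpha(T)=q_i\ .
\end{equation}
Hence $\sum_T\alpha(T)\leq m$. In the same way, evaluating $\beta(T)$ at the last inner node gives $\sum_T\beta(T)\leq n$.

A node $u$ belongs to at most one branch of $T$. By Lemma~\ref{lem:bijection}, the expected number of its upward moves is therefore at most $\sum_T\alpha(T)\leq m$, and that of its downward moves is at most $\sum_T\beta(T)\leq n$. The two kinds of moves alternate, so their numbers differ by at most one. This proves the bound $2r+1$.

Suppose now that the game is uniform on forests, so that $\alpha=\beta$. Then (i) follows from~\eqref{eq:identity} and the disjointness of the branches. The expected number of pivots is
\begin{equation}\label{eq:pivots}
\sum_T 2\ell(T)\,\alpha(T)\ ,\qquad\text{where }\alpha(T)=2^{-|T\cap E|}\ .
\end{equation}
Evaluating $\alpha(T)$ at the origin again, we see that~\eqref{eq:pivots} is the expected sum of $2\ell(T)$ over the pivots in which a square gives up $\bot$. In such a pivot, all the other inner squares of the spine have parents in $V$, so they gave up $\bot$ earlier. Hence $\ell(T)\leq k$ for the $k$th of these pivots, and~\eqref{eq:pivots} is at most $\sum_{k\leq m}2k=m(m+1)$. Symmetrically, it is at most $n(n+1)$.
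\end{proof}

We can now state our general result. The game is given by its list of arcs.

\begin{theorem}\label{th:main}
The algorithm \TT{} computes a certificate for every game. It thereby finds the winner, and a positional winning strategy, at every node of nonzero value. In a non-degenerate game, all values are nonzero.

If the game is flip invariant, or more generally satisfies Assumption~\ref{ass:model}, then the expected running time, conditionally on the weighted skeleton, is
\[
O\bigl(N+\min(m,n)\,e\log(N^2/e)\bigr)\ .
\]
\end{theorem}

\begin{proof}
The first part is Proposition~\ref{prop:run}. Since $\sum_u\delta_u=2e$, and $x\mapsto x\log(2N/x)$ is concave, we have
\[
\sum_{u\in V}\delta_u\log(2N/\delta_u)\leq 2e\log(N^2/e)\ .
\]
By Lemma~\ref{lem:cost} and Proposition~\ref{prop:moves}, the pivots take expected time $O(re\log(N^2/e))$. The preprocessing fits in the stated bound as well. Indeed, $e\leq rN$ and $r\leq N/2$, so that $(N^2/e)^r\geq(N/r)\,2^{r-1}\geq N$.
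\end{proof}

\subsection{Complete games}

In the setting of~\cite{ABG14}, the dependence on the larger dimension can be removed. We choose the terminal weights so that the squares are treated one at a time, as in the constraint-by-constraint method used in~\cite{AKS87,ABG14}. The matrices are given as arrays, and need not be read entirely.

\begin{theorem}\label{th:complete}
Consider a flip invariant game which, almost surely, is non-degenerate and has finite matrices $A,B$. The winner is the same at all nodes, and a deterministic algorithm finds it in expected time $O(\min(m,n)^3)$.
\end{theorem}

\begin{proof}
Replacing $(A,B)$ by $(B^\intercal,A^\intercal)$ exchanges the players and negates the values, which are nonzero. So we may suppose that $m\geq n$. We condition on the weighted skeleton. We run \TT{} with the terminal weights $M_{\top j}=0$ and $M_{i\bot}=iL$, where $L$ is large, and with the perturbation of Lemma~\ref{lem:perturbation}(ii).

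Consider the final forest. If it has no high circle, then no square of $V$ is high, and $V^-=V$. If it has a high circle, then it has no low square, because the skeleton is complete. In this case no circle of $V$ is low, and $V^+=V$. This proves the first claim.

\emph{Phases.} The key of a closing edge is $aL$ plus a quantity bounded independently of $L$, where $a$ is the child of $\bot$ whose subtree contains the square end of the edge. Call \emph{phase $k$} the part of the run during which $k$ is the smallest child of $\bot$. If there is a closing edge in phase $k$, then some circle $j$ is high, and $kj$ is closing. For large $L$, the chosen edge thus has its square end in the subtree of $k$. By induction, the phases occur in the order $1,2,\dots$, every pivot of phase $k$ has origin $k$, and the squares $k+1,\dots,m$ remain leaves attached to $\bot$ throughout this phase.

Consequently, phase $k$ involves only the first $k$ rows of $A$ and $B$. All the keys it compares contain the same multiple of $L$, so $L$ need not be known. At the beginning of the phase, we build the second structure of Lemma~\ref{lem:cost} for these rows, in time $O((k+n)^2)$. This happens with probability $q_{k-1}$, where $q_0:=1$. By Proposition~\ref{prop:moves}(i), the expected number of moves in the phase is at most $(k+n)q_k$, and each of them costs $O(k+n)$. The expected running time is therefore
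\begin{equation}\label{eq:phases}
O\Bigl(\sum_{k=0}^m (k+n)^2q_k\Bigr)\ .
\end{equation}

\emph{Decay of $q_k$.} Call a map $\sigma:[k]\to[n]$ \emph{admissible} if the $k$ edges $i\sigma(i)$ are tight for some feasible potential. Such a map is determined by the sizes of its fibers, by a standard argument (compare~\cite[Section~12]{Pos09}). Indeed, let $\sigma,\sigma'$ be admissible, with the same fiber sizes, and let $p$ be a feasible potential for which $\sigma$ is tight. Then
\[
\sum_{i\leq k} M_{i\sigma'(i)}\leq\sum_{i\leq k}(p_i-p_{\sigma'(i)})=\sum_{i\leq k}(p_i-p_{\sigma(i)})=\sum_{i\leq k}M_{i\sigma(i)}\ .
\]
By symmetry equality holds, so $\sigma'$ is also tight for $p$. In the symmetric difference of the two edge sets all degrees are even. By Assumption~\ref{ass:acyclic}, it is empty.

There are thus at most $\binom{k+n-1}{k}$ admissible maps. Just after the square $k$ gives up $\bot$, the restriction of $\pi$ to $[k]$ is an admissible map whose edges are all owned by squares. The edges of a given map form a forest, so they have this property with probability $2^{-k}$. Using $\binom{k+n}{k}(3/4)^k(1/4)^n\leq1$, we obtain
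\[
q_k\leq\binom{k+n-1}{k}2^{-k}\leq 4^n(2/3)^k\ .
\]
This is at most $(4/5)^k$ when $k\geq 8n$. Bounding $q_k$ by $1$ for $k<8n$, we find that~\eqref{eq:phases} is $O(n^3)$.
\end{proof}

\section{Limits of the result}\label{sec:limits}

\subsection{A matching lower bound for the algorithm}

Formula~\eqref{eq:pivots} is exact, so it also yields lower bounds. The bound of Proposition~\ref{prop:moves}(ii) is attained up to a factor $8$.

\begin{proposition}\label{prop:lower}
For every $m=n$, there is a distribution satisfying the hypotheses of Theorem~\ref{th:complete} on which \TT{}, with zero terminal weights, performs at least $n(n+1)/8$ pivots on average. The implementations of Lemma~\ref{lem:cost} then take expected time $\Theta(n^3)$.
\end{proposition}

\begin{proof}
Start from $A_{ij}=-ij-L(i+j)$ and $B_{ij}=A_{ij}-1$, where $L$ is large, and flip every node independently with probability $1/2$. The game is non-degenerate, since the only optimal assignment of a square submatrix of $M$ is the order-reversing one. Replacing $p_i$ by $p_i+Li$ and $p_j$ by $p_j-Lj$ shows that the critical trees are those of the weights
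\[
M_{ij}=-ij\ ,\qquad M_{i\bot}=Li\ ,\qquad M_{\top j}=Lj\ .
\]

Let $a,b\in[n]$. Consider a lattice path from $(a,1)$ to $(1,b)$, each step of which decreases the first coordinate or increases the second one by one. Its $a+b-1$ points are the edges of a tree spanning the squares of $[a]$ and the circles of $[b]$. Let $T$ be obtained by adding the edges $i\bot$ for $i\geq a$ and $\top j$ for $j\geq b$. We claim that $T$ is critical. Let $p$ be the potential for which it is tight.

For $i<a$, let $c_i$ be the column in which the lattice path passes from row $i+1$ to row $i$. The sequence $(c_i)$ is nonincreasing, and $p_{i+1}-p_i=-c_i$. For a fixed $j\leq b$, the slack $p_i-p_j+ij$ changes by $j-c_i$ when $i$ is replaced by $i+1$. So its minimum over $i\leq a$ is attained where column $j$ meets the lattice path, and equals zero. By Lemma~\ref{lem:cycle}, the slacks of the edges of $[a]\times[b]$ outside $T$ are positive.

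Up to errors independent of $L$, we have $p_v=-Lb$ on the squares of $[a]$ and the circles of $[b]$, $p_\bot=-L(a+b)$, $p_i=L(i-a-b)$ for $i>a$, and $p_j=-Lj$ for $j>b$. Hence all the remaining edges outside $T$ have positive slack for large $L$. These strict inequalities survive the perturbation, and the claim follows.

Each point at which the lattice path turns is an edge of $T$ separating the square $a$ from the circle $b$, so it lies on the spine. Thus $2\ell(T)$ exceeds the number of turns. For $0\leq s\leq n-1$, there are $2^s$ lattice paths with $a+b-2=s$, and their average number of turns is at least $(s-1)/2$. Each has $\alpha(T)=2^{-s-1}$. Their contribution to~\eqref{eq:pivots} is at least $(s+1)/4$, and summing over $s$ gives $n(n+1)/8$. Finally, every pivot moves a node of degree $n$, and so recomputes at least $n$ cells.
\end{proof}

\subsection{One-sided flips and zero values}

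Theorem~\ref{th:main} uses the flips of both kinds of nodes, and it may place a node of value zero in either part. Removing either restriction is essentially as hard as the worst case.

We use the following result~\cite[Theorem~3.2]{AGG12}. If every node has an outgoing arc, then the circle $j$ is winning for Max if, and only if, the system
\begin{equation}\label{eq:tropical}
\max_k(B_{ik}+x_k)\leq\max_k(A_{ik}+x_k)\qquad(i\in[m])
\end{equation}
has a solution over $\R\cup\{-\infty\}$ with $x_j$ finite.

\begin{proposition}\label{prop:hard}
Let $G$ be a game with $N$ nodes and $e$ edges, in which every node has an outgoing arc. In time $O(e\log^3N)$, one can sample games $G_1$ and $G_2$, each having $O(N\log N)$ circles that include those of $G$, such that:
\begin{enumerate}[(i)]
\item the law of $G_1$ is invariant under the flips of squares and, with probability at least $9/10$, every circle of $G$ has the same value in $G$ and $G_1$;
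\item $G_2$ is flip invariant and, with probability at least $9/10$, every circle of $G$ has the same winner in $G$ and $G_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h:=\lceil C\log N\rceil$, for a large enough constant $C$.

(i) Replace each square by $h$ copies. For each copy, add a private circle with a single arc, of weight zero, leading to that copy. Then flip every square independently with probability $1/2$. From a flipped copy, Max can move to the private circle, where Min is stuck. So Min gains nothing by entering a flipped copy. With probability at least $1-m2^{-h}$, every square has an unflipped copy, and then the values of the original circles are unchanged.

(ii) Introduce a variable for each square, and rewrite~\eqref{eq:tropical} as $z_i\leq\max_k(A_{ik}+z_k)$ for each square $i$, and $z_j\leq -B_{ij}+z_i$ for each arc $(j,i)$. This system has $N$ variables and total size $O(e)$. Its inequalities are of the form
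\begin{equation}\label{eq:atom}
z_u\leq\max_{w\in K}(a_w+z_w)\ ,
\end{equation}
where $K\neq\emptyset$, $u\notin K$, and the $a_w$ are finite.

The circles of $G_2$ are the pairs $(u,l)\in V\times[h]$, and we identify a circle $j$ of $G$ with $(j,1)$. For each inequality~\eqref{eq:atom} and each $l\in[h]$, create $h$ squares. Join each of them to $(u,l)$ by an edge of weight $0$, and to every $(w,l')\in K\times[h]$ by an edge of weight $a_w$. Turn every edge into an arc by an independent fair coin. The resulting game is flip invariant. With probability at least $1-O(eh^22^{-h})$, the following two properties hold:
\begin{itemize}
\item for each square and each $w$ in its set $K$, the square has an arc to some $(w,l')$;
\item for each inequality~\eqref{eq:atom} and each $l$, the circle $(u,l)$ has an arc to one of the $h$ corresponding squares.
\end{itemize}
In this case, every node of $G_2$ has an outgoing arc. If $z$ satisfies the inequalities~\eqref{eq:atom}, then $x_{(u,l)}:=z_u$ solves the system~\eqref{eq:tropical} of $G_2$, by the first property. Conversely, if $x$ solves the latter system, then $z_u:=\max_l x_{(u,l)}$ satisfies the inequalities~\eqref{eq:atom}, by the second property. So $j$ is winning in $G$ if, and only if, $(j,1)$ is winning in $G_2$.
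\end{proof}

\begin{remark}
Suppose that the bound of Theorem~\ref{th:main} could be achieved under invariance by the flips of squares only, or for deciding $\chi_v\geq0$ at all nodes of every flip invariant game. By Proposition~\ref{prop:hard} and Markov's inequality, the winning nodes of every game with integer payments could then be found, with bounded error, in worst-case time $Ne(\log N)^{O(1)}$. In the first case, one begins by replacing $A_{ij}$ by $(n+1)A_{ij}+1$ and $B_{ij}$ by $(n+1)B_{ij}$. This makes the nonnegative simple cycles positive and keeps the others negative, so it preserves the winners and removes zero values. We do not rule out such a worst-case bound, but it would be far below those of~\cite{Com26}.
\end{remark}

\section{Conclusion}

The average-case bound of~\cite{ABG14} drops from degree six to degree three, and it extends to arbitrary bipartite graphs, to the nodes of nonzero value of degenerate games, and to biased orientations. These results all come from Identity~\eqref{eq:identity}.

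The natural final goal is an expected running time nearly linear in the size of the game, that is, $n^{2+o(1)}$ for complete games with $m=n$. We have neither proved nor disproved that it can be reached. Proposition~\ref{prop:lower} concerns only our algorithm. It shows that a subcubic bound would require either a different sequence of forests, or a way to perform a pivot in amortized time $o(n)$.

\end{document}
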